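\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{esint}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Cp}{cap}

\begin{document}

\title[Polyharmonic equations in Lipschitz domains]{The $L^p$ Dirichlet problem for polyharmonic equations in Lipschitz domains of dimension $2m+O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Lipschitz domains of dimension $2m+1$ or $2m+2$, the $L^p$ Dirichlet problem for $\Delta^m$ is solvable up to the exponent $2m/(m-1)$, and this exponent is sharp. We prove that for $m\ge4$ this range survives in only boundedly many further dimensions. In every dimension $n\ge 2m+101$ there is a bounded Lipschitz domain in which the problem is unsolvable for some $p\in(2,2m/(m-1))$. For large $m$, it suffices that $n\ge 2m+11$. For $m\ge5$ and in the same dimensions, the $W^{m,p}$ estimate fails below its known critical exponent $2+1/m$.
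\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $m\ge2$. The $L^p$ Dirichlet problem $(D)_p$ asks for a solution of $\Delta^mu=0$ in $\Omega$ such that $u,\nabla u,\dots,\nabla^{m-1}u$ have prescribed non-tangential limits and the non-tangential maximal function $(\nabla^{m-1}u)^*$ belongs to $L^p(\partial\Omega)$. For $p$ near $2$ it was solved by Dahlberg, Kenig and Verchota \cite{DKV86} when $m=2$, and by Verchota \cite{V90} for all $m$. Pipher and Verchota \cite{PV95a} then treated general symmetric systems. Finding the exact range of $p>2$ is a long-standing problem; see \cite[Problem 3.2.30]{K94} and the survey \cite{BM16}. For $m\ge3$ and $n\ge4$ the following is known, with $\e>0$ depending on the domain.
\begin{itemize}
\item[(i)] $(D)_p$ is solvable for $2-\e<p<\frac{2(n-1)}{n-3}+\e$ \cite{S06a}. This is sharp if $n\le 2m+1$.
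\item[(ii)] If $n=2m+1$ or $2m+2$, then $(D)_p$ is solvable for $2-\e<p<\frac{2m}{m-1}+\e$ \cite{S06b}.
\item[(iii)] If $n\ge2m+1$, then for each $p>\frac{2m}{m-1}$ there is a Lipschitz domain in which $(D)_p$ is unsolvable \cite{PV95b}. The examples come from exteriors of thin cones.
\end{itemize}
Shen \cite{S06b} left the dimensions $n\ge2m+3$ open. For $m=2$ the exponent $2m/(m-1)=4$ is sharp when $n=5,6,7$, and a smaller range is known when $n\ge8$ \cite{S06b,S06c}.

The inhomogeneous problem is in the same state. Geng \cite{G25} proved the $W^{m,p}$ estimate up to the sharp exponent $2+1/m$ when $n=2m+1$ or $2m+2$, and asked for the range when $n\ge2m+3$.

The result (ii) rests on Maz'ya's pointwise bounds in arbitrary domains; see \cite{M02}. Recently Li \cite{L26} showed that for $m\ge3$ such bounds fail in every dimension $n\ge2m+3$. His domains are not Lipschitz. Moreover, unboundedness does not by itself affect $(D)_p$, because a solution may grow at an isolated point and still have its maximal function in $L^p$. So the question remains whether thin cones are the only obstruction, that is, whether (ii) continues to hold above dimension $2m+2$. We show that for $m\ge4$ it breaks down within a bounded number of dimensions.

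\subsection{Statement of main results}
For $Q\in\partial\Omega$, let
\[
(v)^*(Q)=\sup\{|v(X)|:X\in\Omega,\ |X-Q|<\Lambda_0\operatorname{dist}(X,\partial\Omega)\}.
\]
The finiteness of $\norm{(v)^*}_{L^p(\partial\Omega)}$ does not depend on the large constant $\Lambda_0$. Only smooth data will be needed. Given $g\in C^\infty(\R^n)$, a solution of $(D)_p$ with data $g$ is a function $u$ such that
\begin{equation}\label{eq.Dp}
\left\{
\begin{aligned}
&\Delta^mu=0\ \text{ in }\Omega,\qquad (\nabla^{m-1}u)^*\in L^p(\partial\Omega),\\
&\nabla^iu=\nabla^ig\ \text{ non-tangentially a.e. on }\partial\Omega,\quad 0\le i\le m-1.
\end{aligned}
\right.
\end{equation}

\begin{theorem}\label{thm.D}
Let $m\ge4$ and $n\ge2m+101$. Then there exist a bounded Lipschitz domain $\Omega\subset\R^n$, a function $g\in C^\infty(\R^n)$ and an exponent
\[
2<p<\frac{2m}{m-1}
\]
such that \eqref{eq.Dp} has no solution. Moreover, there is $m_0$ such that for $m\ge m_0$ the same holds in every dimension $n\ge2m+11$.
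\end{theorem}

\begin{theorem}\label{thm.W}
Let $m\ge5$ and $n\ge2m+101$, or let $m\ge m_0$ and $n\ge2m+11$. Then there exist a bounded Lipschitz domain $\Omega\subset\R^n$, a function $F\in C^\infty(\R^n)$ and an exponent $2<p<2+1/m$ such that the solution $w\in H^m_0(\Omega)$ of $(-\Delta)^mw=F$ is not in $W^{m,p}(\Omega)$.
\end{theorem}

Combining Theorem \ref{thm.D} with (i) and (ii), we see that for every $m\ge4$ the last dimension in which $(D)_{2m/(m-1)}$ is solvable in all Lipschitz domains lies between $2m+2$ and $2m+100$. For large $m$ it lies between $2m+2$ and $2m+10$.

Both theorems follow from a criterion that involves no boundary. Let $d>2m$, let $L=(-\Delta)^m$, and let $\dot H^m(\R^d)$ be the completion of $C_0^\infty(\R^d)$ in the norm $\norm{\nabla^mw}_{L^2}$. Here $\nabla^mw$ is the full tensor of derivatives of order $m$. A \emph{potential} is a bounded, measurable, compactly supported function $V\ge0$. Put
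\begin{equation}\label{def.cap}
\Cp(V)=\min_{w\in\dot H^m(\R^d)}J_V(w),\qquad J_V(w)=\int_{\R^d}|\nabla^mw|^2+V(1-w)^2 .
\end{equation}
If $w_V$ is the minimizer, then $u_V=1-w_V$ solves $(L+V)u_V=0$ and tends to $1$ at infinity.

\begin{definition}
A \emph{chain} is a finite sequence of potentials $0=V_0\le V_1\le\dots\le V_N$ with $V_N\neq0$, extended to $\tau\in[0,N]$ by linear interpolation. Write $u_\tau=u_{V_\tau}$ and $\dot V_\tau=\partial_\tau V_\tau$. For $q>2$, the \emph{$q$-th moment} and the \emph{capacity} of the chain are
\[
\Pi_q(V)=\int_0^N\!\!\int_{\R^d}\dot V_\tau\,|u_\tau|^q\,dx\,d\tau,\qquad \Cp(V)=\Cp(V_N).
\]
\end{definition}

\begin{theorem}\label{thm.criterion}
Let $m\ge2$ and $n>d_0>2m$. Suppose that some chain in $\R^{d_0}$ satisfies
\begin{equation}\label{cond.chain}
\Pi_q(V)>\Cp(V).
\end{equation}
If $q=2m/(m-1)$, then the conclusion of Theorem \ref{thm.D} holds in $\R^n$. If $q=2+1/m$, then the conclusion of Theorem \ref{thm.W} holds in $\R^n$.
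\end{theorem}

\begin{remark}
We have not found a chain satisfying \eqref{cond.chain} with $q=2m/(m-1)$ when $m=2$ or $3$, and these two orders remain open. We also do not determine the exact threshold dimension, or the sharp exponent above it. The constants $101$ and $11$ were chosen to keep the arithmetic in Section 3 short.
\end{remark}

\subsection{Main idea of proof}
Write $n=d+1$. Our domain lies above the graph of a Lipschitz function on $\R^d$, and its complement consists of nearly vertical rods. A rod of radius $r$ has capacity comparable to $r^{d-2m}$ per unit length. If the solution has size $c$ near its tip, the tip contributes about
\[
r^{d-p(m-1)}|c|^p
\]
to $\int(\nabla^{m-1}u)^{*p}$. At $p=2m/(m-1)$ the power of $r$ is exactly $d-2m$. Thus the critical integral is a sum of $|c|^p$ weighted by capacity.

A cloud of thin rods acts as a potential. Since the domain lies above a graph, this potential can only increase as one moves downward, so the horizontal sections form a chain. Each rod is counted with the value of the solution \emph{at the height where it begins}. This is the quantity $\Pi_q$. What is useful here is that a rod may begin where the solution is large, even though the solution is later forced to be small there.

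Large values are available because the potential of a sphere is much larger inside the sphere than on it. Li \cite{L26} used this overshoot to produce unbounded solutions by inserting scaled copies of one obstacle. We need a weighted mean to grow, not only a supremum. In Section 3 we obtain \eqref{cond.chain} by switching on two to five concentric spheres, from the outside inward.

The gain in \eqref{cond.chain} may be very small, while fitting a cloud of rods into a Lipschitz graph costs a constant factor. We therefore first substitute chains into one another, which makes the gain as large as we like. We then replace the tip of every rod by a scaled copy of the whole obstacle. Iterating a finite gain in this way is in the spirit of Wolff's snowflakes \cite{W95}. The passage from rods to potentials uses the oscillating test functions of Cioranescu and Murat \cite{CM82}.

Section 2 contains the basic estimates, and Section 3 the computation for spheres. Chains with large moments are built in Section 4, and the domain in Section 5. The theorems are proved in Section 6.

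\section{Preliminaries}

Throughout, $m\ge2$, $d>2m$, $n=d+1$ and
\[
\beta=d-2m,\qquad \gamma=\frac{m\beta}{2n}.
\]
Points of $\R^n$ are written $X=(x,t)$ with $x\in\R^d$. The symbol $L$ denotes $(-\Delta)^m$ in either space.

\subsection{Weak solutions}
Let $E\subset\R^n$ be closed and let $B$ be a ball. We call $v\in H^m(B)$ an \emph{$E$-solution in $B$} if $v=0$ a.e. on $E\cap B$ and
\[
\int_B\nabla^mv\cdot\nabla^m\psi=0
\]
for every compactly supported $\psi\in H^m(B)$ that vanishes a.e. on $E$. Such a function is polyharmonic in $B\setminus E$.

\begin{lemma}[Caccioppoli inequality]\label{lem.Cacc}
Let $v$ be an $E$-solution in $B_\rho$, or a weak solution of $(L+\cV)v=0$ in $B_\rho$ with $0\le\cV\in L^\infty$. Then for $0<s<1$ and $0\le i\le m$,
\[
\norm{\nabla^iv}_{L^2(B_{s\rho})}\le C\rho^{-i}\norm{v}_{L^2(B_\rho)},
\]
where $C$ depends only on $m$, $n$ and $s$.
\end{lemma}

\begin{proof}
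Take $\rho=1$ and a cut-off function $\zeta\ge0$ equal to $1$ on $B_s$. In both cases $\int\nabla^mv\cdot\nabla^m(\zeta^{2m}v)\le0$. Let $I_i=\int_{B_1}\zeta^{2i}|\nabla^iv|^2$. Leibniz' rule gives $I_m\le C\sum_{i<m}I_i$. Integration by parts gives $I_i\le\e I_{i+1}+C_\e I_{i-1}$ for $1\le i<m$. Hence $I_i\le CI_0$ for all $i\le m$.
\end{proof}

\subsection{Thin obstacles}
The next estimate says that a solution which is close to a constant stays close to it down to the width of the obstacle. No regularity of $E$ is required.

\begin{lemma}\label{lem.thin}
Let $Z=(x_0,t_0)$ and let $v$ be an $E$-solution in $B(Z,\rho_0)$. Assume that $E\cap B(Z,\rho_0)\subset\{|x-x_0|\le r\}$. Then for $c\in\R$ and $r\le\rho\le\rho_0$,
\[
\bigg(\fint_{B(Z,\rho)}|v-c|^2\bigg)^{1/2}\le C\bigg(\fint_{B(Z,\rho_0)}|v-c|^2\bigg)^{1/2}+C|c|\Big(\frac r\rho\Big)^\gamma,
\]
where $C$ depends only on $m$ and $n$.
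\end{lemma}

\begin{proof}
We may assume $Z=0$. Suppose first that $\rho_0=1$ and $r=\e\le1$. We claim that there is a polyharmonic function $v_0$ in $B_{1/2}$ with
\begin{equation}\label{est.onestep}
\norm{v-v_0}_{L^2(B_{1/2})}\le C\e^\gamma\norm v_{L^2(B_1)} .
\end{equation}
Let $\chi=\chi(x)$ equal $1$ for $|x|\le\e$ and $0$ for $|x|\ge2\e$, with $|\nabla^i\chi|\le C\e^{-i}$. For $\phi\in C_0^\infty(B_{3/4})$ the function $(1-\chi)\phi$ vanishes on $E$. So, by Lemma \ref{lem.Cacc},
\[
|\langle Lv,\phi\rangle|=\bigg|\int\nabla^mv\cdot\nabla^m(\chi\phi)\bigg|\le C\e^{\beta/2}\norm v_{L^2(B_1)}\norm\phi_{C^m}.
\]
Let $f=\zeta Lv$, where $\zeta\in C_0^\infty(B_{3/4})$ equals $1$ on $B_{1/2}$. Then
\[
\norm f_{H^{-m}}\le C\norm v_{L^2(B_1)},\qquad \norm f_{H^{-m-n}}\le C\e^{\beta/2}\norm v_{L^2(B_1)}.
\]
By interpolation, $\norm f_{H^{-2m}}\le C\e^\gamma\norm v_{L^2(B_1)}$. Subtracting from $v$ the convolution of $f$ with the fundamental solution of $L$ proves \eqref{est.onestep}.

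We now run a Campanato iteration. Let $\rho_k=\theta^k\rho_0$ and $\e_k=r/\rho_k\le1$, where $\theta<1/4$ will be fixed shortly. Put $c_0=c$. Given $c_k$, let $A_k=(\fint_{B_{\rho_k}}|v-c_k|^2)^{1/2}$, apply \eqref{est.onestep} at scale $\rho_k$, and set $c_{k+1}=v_0(0)$. Interior estimates for $v_0-c_k$ give
\begin{align*}
|c_{k+1}-c_k|&\le CA_k+C\e_k^\gamma(|c_k|+A_k),\\
A_{k+1}&\le C\theta A_k+C_\theta\,\e_k^\gamma(|c_k|+A_k).
\end{align*}
Fix $\theta$ with $C\theta\le1/2$. Summing these inequalities, we find that $D_k=A_k+|c_k-c|$ satisfies
\[
D_k\le CA_0+C\sum_{i<k}\e_i^\gamma(|c|+D_i).
\]
Since $\sum_{i<k}\e_i^\gamma\le C\e_k^\gamma\le C$, the discrete Gronwall inequality yields $D_k\le C(A_0+|c|\e_k^\gamma)$. For general $\rho$, use the smallest $\rho_k\ge\rho$.
\end{proof}

\subsection{Potentials and chains}
Let $\Gamma(x)=c_{m,d}|x|^{-\beta}$, with $c_{m,d}>0$, be the fundamental solution of $L$ in $\R^d$. The Euler--Lagrange equation of \eqref{def.cap} gives
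\begin{equation}\label{eq.basic}
u_V=1-\Gamma*(Vu_V),\qquad \Cp(V)=\int Vu_V,
\end{equation}
and
\begin{equation}\label{eq.square}
J_V(w)=\Cp(V)+\int|\nabla^m(w-w_V)|^2+V(w-w_V)^2 .
\end{equation}
The capacity is increasing in $V$, and it is positive if $V\ne0$.

\begin{lemma}\label{lem.pot}
Let $V$ and $W$ be potentials in $\R^d$.
\begin{itemize}
\item[(a)] The function $u_V$ is bounded and continuous. If $V,W\le M$ and both vanish outside $B_M$, then $\norm{u_V-u_W}_\infty\le C_M\norm{V-W}_\infty$.
\item[(b)] If $\tilde u\in1+\dot H^m(\R^d)$ and $(L+V)\tilde u=Ve$ with $e$ bounded, then
\[
\int V|\tilde u-u_V|^2\le\int Ve^2 .
\]
\item[(c)] If $(L+V)f=0$ in $\R^d$ and $\fint_{B_\rho}f^2\to0$ as $\rho\to\infty$, then $f=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The difference $f=u_V-u_W\in\dot H^m$ solves $(L+V)f=(W-V)u_W$. The energy estimate, Hardy's inequality and interior $L^s$ estimates bound $f$ on $B_M$ by $C_M\norm{V-W}_\infty\norm{u_W}_\infty$. The formula $f=\Gamma*((W-V)u_W-Vf)$ gives continuity and extends the bound to $\R^d$. Take first $W=0$, and then general $W$.

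(b) Test the equation for $\tilde u-u_V$ with $\tilde u-u_V$.

(c) The function $f+\Gamma*(Vf)$ is polyharmonic and its mean squares tend to zero, so it vanishes. Thus $f\in\dot H^m$, and testing with $f$ gives $f=0$.
\end{proof}

Subdividing or reparametrizing a chain does not change $\Pi_q$. The dilation $V\mapsto\ell^{-2m}V(\cdot/\ell)$ multiplies both $\Pi_q$ and $\Cp$ by $\ell^\beta$.

If $\tau$ is not an integer, then $\dot V_\tau\le C_\tau V_\tau$, where $1/C_\tau$ is the fractional part of $\tau$. Since $|u|^q\ge|z|^q-q|z|^{q-1}|u-z|$, every bounded function $z$ satisfies
\begin{equation}\label{est.lsc}
\int\dot V_\tau|u_\tau|^q\ge\int\dot V_\tau|z|^q-qC_\tau\norm z_\infty^{q-1}\bigg(\int V_\tau\bigg)^{1/2}\bigg(\int V_\tau|u_\tau-z|^2\bigg)^{1/2}.
\end{equation}
All lower bounds for moments will come from \eqref{est.lsc} and Fatou's lemma in $\tau$.

Finally, given $h>0$ and an integer $N$, we use the cubes and points
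\begin{equation}\label{def.lattice}
Q_a=h(a+[0,1)^d),\qquad x_{a,k}=h\Big(a+\frac{k-1}Ne_1\Big)\in Q_a,
\end{equation}
where $a\in\Z^d$ and $1\le k\le N$. Distinct points $x_{a,k}$ are at distance at least $h/N$.

\section{Concentric spheres}

Let $\sigma_r$ be the uniform probability measure on $\{|x|=r\}\subset\R^d$. Fix radii $r_0>r_1>\dots>r_N$, and let $K=(K_{ik})$ be a positive multiple of the matrix
\[
\iint\Gamma(x-y)\,d\sigma_{r_i}(x)\,d\sigma_{r_k}(y),\qquad 0\le i,k\le N.
\]
It is positive definite, because the Riesz kernel is. Let $K^{(i)}$ be its block with indices less than $i$, let $\kappa_i=(K_{ik})_{k<i}$, and let $\mathbf 1$ denote a vector of ones. Define
\begin{equation}\label{def.ag}
a_i=1-\kappa_i\cdot(K^{(i)})^{-1}\mathbf 1,\qquad g_i=K_{ii}-\kappa_i\cdot(K^{(i)})^{-1}\kappa_i>0,\qquad E_i=\frac{a_i^2}{g_i},
\end{equation}
with $a_0=1$ and $g_0=K_{00}$. Gaussian elimination gives $\mathbf 1\cdot K^{-1}\mathbf 1=\sum_iE_i$.

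\begin{lemma}\label{lem.spheres}
If
\begin{equation}\label{cond.spheres}
\sum_{i=0}^NE_i|a_i|^{q-2}>(q-1)\sum_{i=0}^NE_i,
\end{equation}
then there is a chain in $\R^d$ with $\Pi_q(V)>\Cp(V)$.
\end{lemma}

\begin{proof}
The condition does not depend on the positive multiple, so we take it to be $1$. Let $f_k$ be the uniform probability density on the shell $\{r_k<|x|<r_k+\e\}$, with $\e$ small. Fix $\lambda>0$ and consider the chain $V_i=\lambda\sum_{k<i}f_k$, $0\le i\le N+1$.

During the step that adds $f_i$, the potential is $\sum_{k\le i}\lambda_kf_k$, where $\lambda_k=\lambda$ for $k<i$ and $\lambda_i=s\in(0,\lambda]$. Let $y_0,\dots,y_i$ solve
\[
y_k=1-\sum_{l\le i}K_{kl}\lambda_ly_l,\qquad k\le i,
\]
and put $\tilde u=1-\sum_l\lambda_ly_l\,\Gamma*f_l$. Then $(L+V_\tau)\tilde u=V_\tau e$, where $e=\tilde u-y_k$ on the $k$-th shell. The function $\Gamma*\sigma_r(x)$ is jointly continuous in $(r,x)$, since $\beta<d-1$. Hence $e\to0$ uniformly on the shells as $\e\to0$. By Lemma \ref{lem.pot}(b), $\int f_k|u_\tau-y_k|^2\to0$ for every $k\le i$.

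Eliminating $y_0,\dots,y_{i-1}$ gives $y_i=a_i^\lambda/(1+sg_i^\lambda)$. Here $a_i^\lambda$ and $g_i^\lambda$ are defined by \eqref{def.ag} with $K^{(i)}+\lambda^{-1}I$ in place of $K^{(i)}$. By \eqref{est.lsc} and \eqref{eq.basic},
\[
\liminf_{\e\to0}\Pi_q(V)\ge\sum_i\int_0^\lambda\frac{|a_i^\lambda|^q\,ds}{(1+sg_i^\lambda)^q},\qquad \lim_{\e\to0}\Cp(V)=\mathbf 1\cdot(K+\lambda^{-1}I)^{-1}\mathbf 1 .
\]
As $\lambda\to\infty$, the right-hand sides tend to $(q-1)^{-1}\sum_iE_i|a_i|^{q-2}$ and $\sum_iE_i$, respectively.
\end{proof}

The matrix $K$ is explicit. Put $b=\beta/2$ and $(b)_k=b(b+1)\cdots(b+k-1)$.

\begin{lemma}\label{lem.kernel}
One may take $K_{ik}=r_i^{-\beta}P(1-r_k^2/r_i^2)$ for $i\le k$, where
\begin{equation}\label{def.P}
P(s)=\sum_{k=0}^{m-1}\frac{(b)_k\,s^k}{k!}\prod_{l=0}^{k-1}\frac{m-1-l}{2m-2-l}.
\end{equation}
For fixed $b$ and $0\le s\le1$, the number $P(s)$ increases with $m$ and tends to $(1-s/2)^{-b}$.
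\end{lemma}

\begin{proof}
We have $\Delta^k|x|^{-2b}=4^k(b)_k(1-m)_k|x|^{-2b-2k}$. By Pizzetti's formula, for $|e|=1$ and $r<1$,
\[
\int|e-y|^{-2b}\,d\sigma_r(y)=\sum_k\frac{(b)_k(1-m)_k}{(d/2)_k\,k!}r^{2k}={}_2F_1(1-m,b;b+m;r^2).
\]
By continuity this also holds for $r=1$. By \cite[(15.8.7)]{DLMF}, this polynomial is a positive multiple of ${}_2F_1(1-m,b;2-2m;1-r^2)=P(1-r^2)$. Homogeneity gives the formula for $K$. Each factor $(m-1-l)/(2m-2-l)$ is non-decreasing in $m$ and tends to $1/2$, which proves the last assertion.
\end{proof}

\begin{theorem}\label{thm.numerics}
Condition \eqref{cond.spheres} holds for a suitable choice of radii in the following cases.
\begin{itemize}
\item[(a)] $d=2m+100$, and one of the following holds: $m=4$ and $q\ge8/3$; $m=5$ and $q\ge11/5$; $m\ge6$ and $q>2$.
\item[(b)] $d=2m+10$, $q>2$, and $m$ is at least an absolute constant $m_0\ge6$.
\end{itemize}
\end{theorem}

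\begin{proof}
Take $r_0=1$ and $K$ as in Lemma \ref{lem.kernel}, so that $a_0=E_0=1$. With $\e=q-2$, condition \eqref{cond.spheres} becomes
\begin{equation}\label{cond.S}
S_\e:=\sum_{i=1}^NE_i\Big(\frac{|a_i|^\e-1}{\e}-1\Big)>1.
\end{equation}
The quantity $S_\e$ is non-decreasing in $\e$, and $S_\e\ge S_0:=\sum_{i\ge1}E_i(\log|a_i|-1)$.

(a) Here $b=50$. Take $r_i^2=(9/10)^i$, and put
\[
\Lambda=(10/9)^{50}=194.0325\ldots,\qquad P_1=P(1/10),\qquad P_2=P(19/100).
\]
Then \eqref{def.ag} reads
\begin{align*}
a_1&=1-P_1,& g_1&=\Lambda-P_1^2,\\
a_2&=1-P_2-\frac{a_1P_1(\Lambda-P_2)}{g_1},& g_2&=\Lambda^2-P_2^2-\frac{P_1^2(\Lambda-P_2)^2}{g_1}.
\end{align*}
For $4\le m\le7$ we use $N=2$. All of $P_i$, $a_i$ and $E_i$ are rational numbers. Their values and those of $S_\e$, rounded down, are as follows.
\[
\begin{array}{c|cc|cc|cc|cc}
m&P_1&P_2&|a_1|&E_1&|a_2|&E_2&\e&S_\e\\ \hline
4&7.1550&22.5346&6.15&0.265&31.3&0.036&2/3&1.13\\
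5&8.2290&31.8920&7.22&0.413&45.4&0.091&1/5&1.02\\
6&8.9976&40.8037&7.99&0.565&57.7&0.173&0&1.14\\
7&9.5651&48.9635&8.56&0.715&67.9&0.280&0&1.72
\end{array}
\]
In each row, the displayed lower bounds for $|a_i|$ and $E_i$ already give $S_\e>1.01$.

For $m\ge8$ we use $N=1$. When $m=8$, formula \eqref{def.P} gives $P_1=9.997\ldots$. By monotonicity, $P_1>9.99$ for all $m\ge8$. Also $P_1^2<\Lambda$, because $g_1>0$. Hence
\[
S_0=\frac{(P_1-1)^2}{\Lambda-P_1^2}\big(\log(P_1-1)-1\big)>\frac{8.99^2}{194.04-9.99^2}\,(\log8.99-1)>1.02 .
\]

(b) Here $b=5$. Take $N=4$ and $r_i^2=2^{-i}$. As $m\to\infty$, the matrix $K$ converges to
\[
K^\infty_{ik}=\Big(\frac2{2^{-i}+2^{-k}}\Big)^5,\qquad 0\le i,k\le4 .
\]
For this rational matrix all $g_i$ are positive, and the values in \eqref{def.ag}, rounded down, are
\[
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
|a_i|&3.21&10.9&38.3&135\\
E_i&0.725&0.357&0.153&0.062
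\end{array}
\]
Thus $S_0>1.26$ for $K^\infty$. By continuity, $S_0>1$ for all large $m$.
\end{proof}

\section{Chains with large moments}

In this section $q>2$ is fixed and we write $\Pi=\Pi_q$. We first show that \eqref{cond.chain} passes to higher dimensions.

\begin{lemma}\label{lem.lift}
If a chain in $\R^d$ satisfies $\Pi(V)>\Cp(V)$, then so does a chain in $\R^{d+1}$.
\end{lemma}

\begin{proof}
Let $V^T_\tau(x,y)=V_\tau(x)\mathbf 1_{(0,T)}(y)$, and let $u^T_\tau$ be the corresponding solutions. Fix $\tau$. Test \eqref{def.cap} with $\psi(x)\zeta_T(y)$, where $\psi\in C_0^\infty(\R^d)$ and $\zeta_T$ is a cut-off function equal to $1$ on $[0,T]$ and supported in $[-1,T+1]$. This gives $\Cp(V^T_\tau)\le TJ_{V_\tau}(\psi)+C_\psi$. Therefore
\[
\limsup_{T\to\infty}T^{-1}\Cp(V_\tau^T)\le\Cp(V_\tau).
\]
On the other hand, discard the derivatives involving $y$ and apply \eqref{eq.square} on each slice. We obtain
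\[
\Cp(V_\tau^T)\ge T\Cp(V_\tau)+\iint V^T_\tau\,|u^T_\tau(x,y)-u_\tau(x)|^2\,dx\,dy .
\]
So the last integral is $o(T)$, and $T^{-1}\Cp(V^T)\to\Cp(V)$. By \eqref{est.lsc} with $z=u_\tau(x)$, we have $\liminf T^{-1}\Pi(V^T)\ge\Pi(V)$.
\end{proof}

The next lemma shows that the ratio $\Pi/\Cp$ is multiplicative under substitution.

\begin{lemma}\label{lem.compose}
Let $V=(V_k)_{k\le N}$ and $Y=(Y_l)_{l\le M}$ be chains in $\R^d$, and let $\e>0$. Then there is a chain $W$, supported in the $\e$-neighborhood of the support of $V_N$, such that
\[
\Pi(W)\ge\Pi(V)\frac{\Pi(Y)}{\Cp(Y)}-\e,\qquad \Cp(W)\le\Cp(V)+\e .
\]
\end{lemma}

\begin{proof}
Let $\e'>0$. By Lemma \ref{lem.pot}(a) we may subdivide $V$ so that $\norm{u_\tau-u_{\tau'}}_\infty\le\e'$ whenever $\tau$ and $\tau'$ lie in the same step. Put $\rho_k=V_k-V_{k-1}$ and $v_\sigma=u_{Y_\sigma}$. With the notation \eqref{def.lattice}, define $\ell_{a,k}$ by
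\[
\ell_{a,k}^\beta\,\Cp(Y)=\int_{Q_a}\rho_k,
\]
and discard the indices for which $\ell_{a,k}=0$. Then $\ell_{a,k}\le Ch^{d/\beta}=o(h)$. Let
\[
Y^{a,k}_\sigma(x)=\ell_{a,k}^{-2m}\,Y_\sigma\Big(\frac{x-x_{a,k}}{\ell_{a,k}}\Big),\qquad v_\sigma^{a,k}(x)=v_\sigma\Big(\frac{x-x_{a,k}}{\ell_{a,k}}\Big).
\]
For small $h$, the supports of different copies are at distance at least $h/(2N)$. The chain $W$ runs through the potentials
\[
W_{k,\sigma}=\sum_{i<k}\sum_aY_M^{a,i}+\sum_aY_\sigma^{a,k},\qquad 0\le\sigma\le M,
\]
for $k=1,\dots,N$ in turn. Their integrals are bounded independently of $h$.

Fix $k$ and $\sigma$. Set $\theta=\Cp(Y_\sigma)/\Cp(Y)\in[0,1]$ and $u=u_{k-1+\theta}$, the solution for $V_{k-1+\theta}$. Write $\sigma_i=M$ for $i<k$ and $\sigma_k=\sigma$. Define
\[
\lambda_h=\sum_{i\le k}\sum_au(x_{a,i})\,Y^{a,i}_{\sigma_i}v^{a,i}_{\sigma_i},\qquad \tilde u=1-\Gamma*\lambda_h .
\]
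By \eqref{eq.basic}, the integral of $Y^{a,i}_{\sigma_i}v^{a,i}_{\sigma_i}$ is $\int_{Q_a}\rho_i$ if $i<k$, and $\theta\int_{Q_a}\rho_k$ if $i=k$. Its $L^1$ norm is at most $Ch^d$. Hence $\lambda_h$ converges weakly, as a measure, to $V_{k-1+\theta}\,u$.

Let $\lambda_h^{a,i}$ be $\lambda_h$ with the term $(a,i)$ removed. On the support of $Y_M^{a,i}$, formula \eqref{eq.basic} gives $\tilde u=z+e$, where
\[
z=u(x_{a,i})\,v^{a,i}_{\sigma_i},\qquad e=\Gamma*(V_{k-1+\theta}\,u)(x_{a,i})-\Gamma*\lambda_h^{a,i}.
\]
We claim that $e\to0$ uniformly on these supports. Split $\Gamma$ by a smooth cut-off at radius $s$. The outer part is uniformly continuous, so its contribution tends to zero uniformly by weak convergence. The inner part contributes at most $Cs^{2m}$, because the other copies have mass at most $Ch^d$ and are separated by $h/(2N)$. Letting $s\to0$ proves the claim.

Since $L\tilde u=-\lambda_h=-W_{k,\sigma}z$, we have $(L+W_{k,\sigma})\tilde u=W_{k,\sigma}e$. Lemma \ref{lem.pot}(b) now shows that
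\[
\int W_{k,\sigma}\,|u_{W_{k,\sigma}}-z|^2\to0\qquad\text{as }h\to0 .
\]
Taking $(k,\sigma)=(N,M)$ and using \eqref{eq.basic}, we get $\Cp(W)\to\Cp(V)$. For non-integer $\sigma$, inequality \eqref{est.lsc} gives
\[
\liminf_{h\to0}\int\partial_\sigma W_{k,\sigma}\,|u_{W_{k,\sigma}}|^q\ge\frac1{\Cp(Y)}\int\rho_k|u|^q\int\dot Y_\sigma|v_\sigma|^q .
\]
Moreover,
\[
\int\rho_k|u|^q\ge\int_{k-1}^k\int\rho_k|u_\tau|^q\,dx\,d\tau-C\e'\int\rho_k,
\]
where $C$ does not depend on the subdivision. Integrate in $\sigma$ and sum over $k$. Then choose $\e'$ small, and finally $h$ small.
\end{proof}

\begin{corollary}\label{cor.large}
If a chain in $\R^{d_0}$ satisfies \eqref{cond.chain} and $d\ge d_0$, then there are chains supported in $B_{1/2}\subset\R^d$ with arbitrarily large $q$-th moment.
\end{corollary}

\begin{proof}
By Lemma \ref{lem.lift} and a dilation, there is a chain $V$ supported in $B_{1/4}\subset\R^d$ with $\Pi(V)>\lambda\Cp(V)$ for some $\lambda>1$. Start from $W^1=V$, and obtain $W^{k+1}$ from Lemma \ref{lem.compose} with $Y=W^k$ and $\e$ small enough. By induction, $\Pi(W^k)>\lambda^k\Cp(W^k)$ and $\Pi(W^{k+1})\ge\lambda^k\Pi(V)-1$.
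\end{proof}

\section{Construction of the domain}

Let $U\in\dot H^m(\R^d)$ minimize $\int|\nabla^mU|^2$ among functions equal to $1$ a.e. on $B_1$, and let $c_0>0$ be the minimum. Throughout this section we fix a chain supported in $B_{1/2}$ with
\begin{equation}\label{eq.largePi}
\Pi_q(V)\ge3c_0+2 .
\end{equation}
We reparametrize it linearly by $\tau\in[0,1]$. For a large integer $T$, put
\[
R=4T,\qquad \delta=T^{-\gamma/2},\qquad \rho_k=V_{k/T}-V_{(k-1)/T}\quad(1\le k\le T),
\]
and define a potential on $\R^n$ by
\[
\cV_T(x,t)=\sum_{k=1}^T\rho_k(x)\,\mathbf 1_{\{t<-k\}} .
\]

\subsection{Slowly varying potentials}

\begin{lemma}\label{lem.slow}
Let $C_0,\e>0$. If $T$ is large enough, then the following holds for each $1\le k\le T$. Suppose that $(L+\cV_T)v=0$ in $B((0,-k),T)$ and
\begin{equation}\label{est.decay}
\bigg(\fint_{B((0,-k),\rho)}|v-1|^2\bigg)^{1/2}\le C_0\rho^{-\gamma/2}\qquad\text{for }2\le\rho\le T.
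\end{equation}
Then $|v(x,-k)-u_{k/T}(x)|\le\e$ for $|x|\le1$.
\end{lemma}

\begin{proof}
Suppose not. Then there are counterexamples with $T\to\infty$ and $k/T\to\tau$. The potentials $\cV_T(x,t-k)$ converge to $V_\tau(x)$ in $L^\infty_{\rm loc}$. By interior estimates, a subsequence of the functions $v(x,t-k)$ converges locally uniformly to a solution $v_\infty$ of $(L+V_\tau(x))v_\infty=0$ in $\R^n$. The difference $f=v_\infty-u_\tau(x)$ solves the same equation, and $\fint_{B_\rho}f^2\to0$ as $\rho\to\infty$. Since $u_{k/T}\to u_\tau$ uniformly, we reach a contradiction if we show that $f=0$.

Every derivative $\partial_t^if$ is again a solution. Repeated use of Lemma \ref{lem.Cacc} gives $\norm{\partial_t^if}_{L^2(B_\rho)}\le C_i\rho^{n/2-i}$ for large $\rho$. Hence $f$ is a polynomial in $t$. Suppose that $f\ne0$, and let $f_I(x)t^I$ be its leading term. Then $(L+V_\tau)f_I=0$ in $\R^d$. The equivalence of norms on polynomials of bounded degree gives
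\[
\rho^{2I}\fint_{|x|<\rho}f_I^2\le C\fint_{B_{2\rho}}f^2\to0 .
\]
By Lemma \ref{lem.pot}(c), $f_I=0$, a contradiction.
\end{proof}

\subsection{A self-similar obstacle}
Fix $T$, and use \eqref{def.lattice} with $N=T$. For each $\alpha=(a,k)$ with $\int_{Q_a}\rho_k>0$, define $r_\alpha$, $Z_\alpha$ and $S_\alpha$ by
\[
c_0r_\alpha^\beta=\int_{Q_a}\rho_k,\qquad Z_\alpha=(x_\alpha,-k),\qquad S_\alpha(X)=Z_\alpha+r_\alpha X .
\]
There are finitely many indices $\alpha$, and $r_\alpha\le Ch^{d/\beta}=o(h)$. We take $h<1$ so small that
\[
|x_\alpha|+r_\alpha\le1,\qquad Rr_\alpha\le\frac h{4T}.
\]
Let $\eta=h\min_\alpha r_\alpha/R$ and
\[
\varphi_0(x)=-2T-\eta^{-1}(|x|-1)_+ .
\]
For a finite word $\omega=\alpha_1\cdots\alpha_l$, including the empty word, write
\[
S_\omega(X)=S_{\alpha_1}\circ\dots\circ S_{\alpha_l}(X)=(x_\omega,t_\omega)+r_\omega X .
\]
Define
\[
\varphi(x)=\sup_\omega\Big\{t_\omega+r_\omega\varphi_0\Big(\frac{x-x_\omega}{r_\omega}\Big)\Big\},\qquad \cO=\cO_h=\{(x,t):t\le\varphi(x)\}.
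\]
Each function in the supremum is $\eta^{-1}$-Lipschitz. By induction on the length of $\omega$, it is at most $-\eta^{-1}(|x|-1)_+$. Thus $\varphi$ is Lipschitz, and
\begin{gather}
\cO=\{t\le\varphi_0(x)\}\cup\bigcup_\alpha S_\alpha\cO,\label{eq.selfsim}\\
\{|x|\le1,\ t\le-2T\}\subset\cO\subset\{|x|\le1+\eta|t|,\ t\le0\}.\label{eq.cone}
\end{gather}
In particular, $\cO\cap\{|t|\le R\}\subset\{|x|\le2\}$. By the choice of $\eta$, each piece $S_\alpha\cO$ lies between two rods in the slab $\{|t|\le R\}$:
\begin{equation}\label{eq.rods}
\{|x-x_\alpha|\le r_\alpha,\ t\le-k-2Tr_\alpha\}\subset S_\alpha\cO\subset\{|x-x_\alpha|\le(1+h)r_\alpha,\ t\le-k\}.
\end{equation}
Consequently, the ball $B_\alpha=B(Z_\alpha,h/(4T))$ contains $S_\alpha(B_R)$, and
\begin{equation}\label{eq.local}
\cO\cap B_\alpha=S_\alpha\cO\cap B_\alpha\subset\{|x-x_\alpha|\le2r_\alpha\}.
\end{equation}

\begin{lemma}\label{lem.rods}
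Let $T$ be fixed, and let $h\to0$ along a sequence. Let $v_h$ be $\cO_h$-solutions in $B_R$ that converge weakly in $H^m_{\rm loc}(B_R)$ to $v$. Then $(L+\cV_T)v=0$ in $B_R\cap\{t>-2T\}$.
\end{lemma}

\begin{proof}
By minimality, $\int\nabla^mU\cdot\nabla^mf=0$ whenever $f\in\dot H^m(\R^d)$ vanishes a.e. on $B_1$. Thus $LU$ is supported in $\overline{B_1}$, and $\langle LU,1\rangle=c_0$. Since $U=\Gamma*LU$, we have $|\nabla^iU(x)|\le C_i|x|^{-\beta-i}$ for $|x|\ge2$.

Let $\zeta\in C_0^\infty(\R^d)$ equal $1$ for $|x|\le1/(4T)$ and be supported in $|x|<1/(2T)$. Set
\[
w_\alpha(x)=U\Big(\frac{x-x_\alpha}{r_\alpha}\Big)\zeta\Big(\frac{x-x_\alpha}h\Big),\qquad w^k=\sum_aw_{a,k}.
\]
Define $\tilde w_\alpha$ and $\tilde w^k$ in the same way, with $(1+h)r_\alpha$ in place of $r_\alpha$. Different indices $\alpha$ give disjoint supports, and $\sum_\alpha r_\alpha^\beta\le C$.

By Hardy's inequality, multiplication by $\zeta((x-x_\alpha)/h)$ is bounded on $\dot H^m(\R^d)$, uniformly in $h$. Dilations act continuously on this space. Together with Poincar\'e's inequality, this gives
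\[
\int|\nabla^iw_\alpha|^2\le Ch^{2(m-i)}r_\alpha^\beta\quad(i\le m),\qquad \int|\nabla^m(\tilde w_\alpha-w_\alpha)|^2\le o(1)\,r_\alpha^\beta,
\]
uniformly in $\alpha$. Therefore $w^k\to0$ weakly in $H^m(\R^d)$ and strongly in $H^{m-1}(\R^d)$, and $\tilde w^k-w^k\to0$ in $H^m(\R^d)$.

Next, $Lw_\alpha$ is the sum of a rescaled copy of $LU$ and a smooth function $f_\alpha$ supported where the cut-off is not constant. The decay of $U$ gives $|f_\alpha|\le Cr_\alpha^\beta h^{-d}\le C$. Since $\langle Lw_\alpha,1\rangle=0$, we have $\int f_\alpha=-c_0r_\alpha^\beta=-\int_{Q_a}\rho_k$. Hence $F^k=\sum_af_{a,k}$ converges weakly-$*$ in $L^\infty$ to $-\rho_k$. Also,
\begin{equation}\label{eq.corrector}
\int_{\R^d}\nabla^mw^k\cdot\nabla^mf=\int_{\R^d}F^kf
\end{equation}
for every $f\in H^m(\R^d)$ that vanishes a.e. on all the balls $B(x_{a,k},r_{a,k})$.

Let $\phi\in C_0^\infty(B_R\cap\{t>-2T\})$ and $\e>0$. Choose smooth functions $0\le\theta_k(t)\le1$ equal to $1$ for $t\le-k$ and to $0$ for $t\ge-k+\e$. By \eqref{eq.selfsim} and \eqref{eq.rods}, the function
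\[
\psi=\phi\Big(1-\sum_k\theta_k(t)\,\tilde w^k(x)\Big)
\]
vanishes a.e. on $\cO_h$, so it is an admissible test function. The terms of $\nabla^m\psi$ in which $\tilde w^k$ carries fewer than $m$ derivatives tend to zero in $L^2$. Thus
\[
0=\int\nabla^mv\cdot\nabla^m\phi-\sum_k\int\theta_k\,\phi\,\nabla_x^mv_h\cdot\nabla^mw^k+o(1).
\]
In the $k$-th integral, the strip $|t+k|<\e$ contributes $O(\sqrt\e)$, uniformly in $h$.

On $\{t<-k-\e\}$ we may replace $\phi\nabla_x^mv_h$ by $\nabla_x^m(\phi v_h)$ with an error $o(1)$. Indeed, the difference converges strongly in $L^2$, while $\nabla^mw^k$ tends weakly to zero. For small $h$ and a.e. such $t$, inclusion \eqref{eq.rods} allows us to apply \eqref{eq.corrector} to $f=(\phi v_h)(\cdot,t)$. Letting $h\to0$, we obtain
\[
\int\nabla^mv\cdot\nabla^m\phi+\sum_k\int_{\{t<-k-\e\}}\rho_k\,v\,\phi=O(\sqrt\e).
\]
Now let $\e\to0$.
\end{proof}

\subsection{One step of the iteration}
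Call $v$ \emph{admissible} if it is an $\cO$-solution in $B_R$ and
\[
\bigg(\fint_{B_R}|v-1|^2\bigg)^{1/2}\le\delta .
\]
Let $C_1=1+\sup_\tau\norm{u_\tau}_\infty$. The following is the key property of the obstacle.

\begin{theorem}\label{thm.step}
For every sufficiently large $T$ there is $h>0$ with the following property. For each admissible $v$ there are a set $\cG$ of indices and numbers $0<|c_\alpha|\le C_1$, $\alpha\in\cG$, such that every function $c_\alpha^{-1}\,v\circ S_\alpha$ is admissible and
\begin{equation}\label{est.gain}
\sum_{\alpha\in\cG}r_\alpha^\beta|c_\alpha|^q\ge2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $v$ be admissible. Apply Lemma \ref{lem.thin} in $B((0,-k),2T)$ with $r=2$ and $c=1$. It shows that \eqref{est.decay} holds with a constant $C_0$ depending only on $m$ and $n$.

As $T\to\infty$, the sums $\sum_k\int\rho_k|u_{k/T}|^q$ converge to $\Pi_q(V)$, while $\sum_k\rho_k=V_1$ stays fixed. By Lemma \ref{lem.slow} and \eqref{eq.largePi}, we may therefore take $T$ so large that the following holds. Any solution $v$ of $(L+\cV_T)v=0$ in $B_R\cap\{t>-2T\}$ that obeys \eqref{est.decay} for all $k$ satisfies
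\begin{equation}\label{est.limit}
|v(x,-k)|\le C_1\quad(|x|\le1),\qquad \sum_k\int\rho_k(x)\,|v(x,-k)|^q\,dx\ge3c_0+1 .
\end{equation}
We also require that $C(2/R)^\gamma\le\delta/2$, where $C$ is the constant in Lemma \ref{lem.thin}. Fix such a $T$.

Suppose that the theorem fails. Then there are $h\to0$ and admissible functions $v_h$ for $\cO_h$ for which no suitable set $\cG$ exists. By Lemma \ref{lem.Cacc}, a subsequence converges to some $v$ weakly in $H^m_{\rm loc}(B_R)$ and strongly in $H^1_{\rm loc}(B_R)$. Estimate \eqref{est.decay} passes to the limit. By Lemma \ref{lem.rods}, $v$ is continuous in $B_R\cap\{t>-2T\}$ and satisfies \eqref{est.limit}. Put
\[
c_\alpha=v(Z_\alpha),\qquad d_\alpha^2=\fint_{B_\alpha}|v_h-c_\alpha|^2 .
\]

We claim that $h^d\sum_\alpha d_\alpha^2\to0$. Let $e=v_h-v$, and let $\mathcal T_\alpha$ be the tube $\{|x-x_\alpha|<h/(4T),\ |t+k|<1\}$. The Sobolev inequality in the variable $t$ gives
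\[
h^d\fint_{B_\alpha}e^2\le C\int_{\mathcal T_\alpha}\big(e^2+|\partial_te|^2\big).
\]
The tubes are disjoint and lie in a fixed compact subset of $B_R$, so the sum of the right-hand sides tends to zero. There are $O(h^{-d})$ indices, and the oscillation of $v$ on $B_\alpha$ tends to zero uniformly. This proves the claim. Hence there are numbers $\e_h\to0$ such that
\[
h^d\,\#\{\alpha:d_\alpha>\e_h\}\to0 .
\]

Choose $c_*>0$ with $c_*^q\int V_1\le1$, and let
\[
\cG=\{\alpha:|c_\alpha|\ge c_*,\ d_\alpha\le\e_h\}.
\]
Since $r_\alpha^\beta\le Ch^d$, the definition of $r_\alpha$ and \eqref{est.limit} give
\[
\liminf_{h\to0}\sum_{\alpha\in\cG}r_\alpha^\beta|c_\alpha|^q\ge\frac1{c_0}\Big(\sum_k\int\rho_k|v(\cdot,-k)|^q-1\Big)\ge3 .
\]
For $\alpha\in\cG$, property \eqref{eq.local} shows that $v_h\circ S_\alpha$ is an $\cO_h$-solution in $B_R$. It also allows us to use Lemma \ref{lem.thin} in $B_\alpha$, with $r=2r_\alpha$ and $\rho=Rr_\alpha$. For small $h$ we get
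\[
\bigg(\fint_{B_R}|v_h\circ S_\alpha-c_\alpha|^2\bigg)^{1/2}\le C\e_h+C|c_\alpha|(2/R)^\gamma\le\delta|c_\alpha| .
\]
So $\cG$ has all the required properties, which is a contradiction.
\end{proof}

\section{Failure of the $L^p$ estimates}

We need one fact from the $L^2$ theory \cite{V90,PV95a}. Let $\Omega$ be a bounded Lipschitz domain with connected boundary, and let $g\in C^\infty(\R^n)$. Then \eqref{eq.Dp} with $p=2$ has exactly one solution $u$, and $(\nabla^mu)^*\in L^2(\partial\Omega)$. In particular $u\in g+H^m_0(\Omega)$, so $u$ is the variational solution. Consequently, for $p>2$, any solution of \eqref{eq.Dp} must coincide with the variational solution.

\begin{proof}[Proof of Theorem \ref{thm.criterion}]
Let $d=n-1\ge d_0$. By Corollary \ref{cor.large}, there is a chain satisfying \eqref{eq.largePi}. Take $T$ large, and take $h$ as in Theorem \ref{thm.step}. Define
\[
\Omega=\{(x,t):|x|<R,\ \max(\varphi(x),-R)<t<R\}.
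\]
This is a bounded Lipschitz domain with connected boundary. Let $g=g(x)$ be a fixed smooth function equal to $0$ for $|x|\le2$ and to $1$ for $|x|\ge3$. Let $u\in g+H^m_0(\Omega)$ be the variational solution of $Lu=0$, extended by zero to $\cO$.

\emph{Step 1: $u$ is admissible.} A compactly supported function in $H^m(B_R)$ that vanishes a.e. on $\cO$ belongs to $H^m_0(\Omega)$, as one sees by translating it upward and mollifying. Hence $u$ is an $\cO$-solution in $B_R$. The energy estimate gives
\[
\int_\Omega|\nabla^m(u-g)|^2\le\int_\Omega|\nabla^mg|^2\le CR .
\]
By Poincar\'e's inequality in the cylinder $\{|x|<R,\ |t|<R\}$,
\[
\fint_{B_R}|u-1|^2\le CR^{2m+1-n}=CR^{-\beta},
\]
where $C$ depends only on $m$ and $n$. Since $\gamma<\beta$, this is at most $\delta^2$ if $T$ is large.

\emph{Step 2: a lower bound for admissible functions.} An admissible function $v$ is polyharmonic in $B((0,T),T)$. If $T$ is large, interior estimates give $|v(x,T)-1|\le C\delta\le1/2$ for $|x|\le1$. By \eqref{eq.cone}, $v$ vanishes for $|x|\le1$ and $t\le-2T$. Taylor's formula in $t$ then shows that, for a.e. $|x|<1$ and all $p\ge1$,
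\begin{equation}\label{est.column}
\operatorname*{ess\,sup}_{-2T<t<T}|\partial_t^{m-1}v(x,t)|\ge c,\qquad \int_{-2T}^T|\partial_t^mv(x,t)|^p\,dt\ge c,
\end{equation}
where $c>0$ depends only on $m$, $p$ and $T$.

\emph{Step 3: iteration.} Let $i=m-1$ and $\nu=d$ if $q=2m/(m-1)$. Let $i=m$ and $\nu=d+1$ if $q=2+1/m$. In both cases $\nu-iq=\beta$. Let $r_{\min}=\min_\alpha r_\alpha$. For $p<q$ and $0<|c_\alpha|\le C_1$,
\[
r_\alpha^{\nu-ip}|c_\alpha|^p\ge\big(r_{\min}^i/C_1\big)^{q-p}\,r_\alpha^\beta|c_\alpha|^q .
\]
Fix $p\in(2,q)$ so close to $q$ that $(r_{\min}^i/C_1)^{q-p}\ge3/4$.

Apply Theorem \ref{thm.step} to $u$, then to each of the resulting admissible functions, and so on. After $l$ steps we have a set $\cG_l$ of words of length $l$ and numbers $c_\omega\neq0$ such that each $c_\omega^{-1}\,u\circ S_\omega$ is admissible. By \eqref{est.gain},
\begin{equation}\label{est.diverge}
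\sum_{\omega\in\cG_l}r_\omega^{\nu-ip}|c_\omega|^p\ge(3/2)^l .
\end{equation}
The balls $\{|x-x_\omega|<r_\omega\}$, $\omega\in\cG_l$, are pairwise disjoint subsets of $\{|x|<1\}$.

\emph{Step 4: conclusion.} Let $q=2m/(m-1)$. For $|x|<1$, the segment $\{x\}\times(\varphi(x),T)$ lies in the non-tangential region with vertex $(x,\varphi(x))$, provided $\Lambda_0$ is large. Rescaling the first inequality of \eqref{est.column} gives
\[
(\nabla^{m-1}u)^*(x,\varphi(x))\ge c\,|c_\omega|\,r_\omega^{1-m}\qquad\text{for a.e. }|x-x_\omega|<r_\omega .
\]
By \eqref{est.diverge},
\[
\int_{\partial\Omega}\big[(\nabla^{m-1}u)^*\big]^p\,d\sigma\ge c\,(3/2)^l\qquad\text{for every }l .
\]
So $(\nabla^{m-1}u)^*\notin L^p(\partial\Omega)$, and \eqref{eq.Dp} has no solution.

If $q=2+1/m$, the second inequality of \eqref{est.column} gives in the same way
\[
\int_\Omega|\nabla^mu|^p\ge c\sum_{\omega\in\cG_l}r_\omega^{d+1-mp}|c_\omega|^p\ge c\,(3/2)^l\qquad\text{for every }l .
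\]
Thus $w=u-g\in H_0^m(\Omega)$ solves $Lw=F$ with $F=-Lg\in C^\infty(\R^n)$, and $w\notin W^{m,p}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.D} and \ref{thm.W}]
By Theorem \ref{thm.numerics}(a) and Lemma \ref{lem.spheres}, condition \eqref{cond.chain} holds in dimension $d_0=2m+100$ with $q=2m/(m-1)$ for every $m\ge4$, and with $q=2+1/m$ for every $m\ge5$. By Theorem \ref{thm.numerics}(b), it holds for both exponents in dimension $d_0=2m+10$ when $m\ge m_0$. Theorem \ref{thm.criterion} completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{thm.criterion} also applies to $m=2$ and $m=3$. For example, if $(D)_4$ is solvable for $\Delta^2$ in all Lipschitz domains of $\R^n$, $n\ge6$, then $\Pi_4(V)\le\Cp(V)$ for every chain in $\R^{n-1}$. This is an inequality with constant exactly one, and any proof of the range $p\le4$ in all dimensions would have to imply it.
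\end{remark}

\end{document}
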